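\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\e}{\mathbf e}
\newcommand{\X}{\mathcal X}
\newcommand{\Y}{\mathcal Y}
\newcommand{\M}{\mathcal M}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Li}{\operatorname{Li}_2}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}
\setlength{\baselineskip}{16pt}

\title{Invariants of links with flat connections:\\ asymptotics at roots of 1}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For every link, the state sums that compute its holonomy invariants at
$q=e^{2\pi i/N}$ have the same exponential growth rate at almost all
flat connections of a deformation family. For every hyperbolic link,
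one of finitely many state sums of an ideal triangulation grows at
least as fast as the volume conjecture predicts, whichever
nondegenerate flat connection is used.
\end{abstract}

\section{Introduction}

Kashaev and Reshetikhin \cite{KR} used quantum groups at roots of 1 to
construct invariants of tangles with a flat connection in the
complement. They asked for the behavior of these invariants when the
order $N$ of the root tends to infinity. For $SL_2$ the construction
was completed in \cite{BGPR,MR,M}.

The expected answer extends Kashaev's volume conjecture \cite{Ka}. The
growth should be $\exp(N\Vol/2\pi)$, where $\Vol$ is the volume of the
\emph{complete} hyperbolic structure and not the volume of the given
connection. This is conjectured in \cite{M} for boundary-parabolic
connections, and there are parallel conjectures in \cite{BWY,GZ}. The
dependence on the connection is also an open question for the quantum
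hyperbolic invariants \cite{BB}. The known results concern particular
manifolds and use the saddle point method; see \cite{BA} for the
figure-eight knot.

We prove two general results without locating any saddle point. The
first is that the growth rate does not depend on the connection. Along
a curve of connections on a knot complement this holds outside a set
of Hausdorff dimension zero, with an error polynomial in $\log N$. The
second is a lower bound by the volume of the complete structure, at
every nondegenerate connection. These results fall short of the volume
conjecture: we prove no sharp upper bound, and the lower bound concerns
the largest of finitely many modified sums.

In section 2 we define the state sums. In section 3 we prove
independence of the connection (Theorem \ref{indep}). In section 4 we
prove the lower bound (Theorem \ref{lower} and Corollary \ref{links}).

\section{State sums at roots of 1}

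Throughout, $N$ is a large odd integer, $\e(t)=e^{2\pi it}$ and
$q^t=\e(t/N)$. Constants denoted by $C$ do not depend on $N$.

\subsection{The quantum dilogarithm}

Let $\Phi_{\mathsf b}$ be Faddeev's quantum dilogarithm with
$\mathsf b=N^{-1/2}$, and put
\[
P(t)=\Phi_{\mathsf b}\big(i\mathsf b(t+\tfrac12)-\tfrac{i}{2\mathsf b}\big).
\]
We use the following known properties (see \cite{AK}, and \cite{BGP}
for uniform estimates). The function $P$ is meromorphic. Its zeros and
poles are integers, and none lies in the strip $-1<\re t<N$. It
satisfies
\begin{equation}\label{fe}
P(t-1)=(1-q^t)P(t),\qquad P(t+N)=\frac{P(t)}{1-\e(t)} .
\end{equation}
For fixed $\delta>0$, uniformly in $\delta\le\re t/N\le1-\delta$,
\begin{equation}\label{as}
\log|P(t)|=\frac N{2\pi}\im\Li(q^t)+O\big(1+|\im t|/N\big).
\end{equation}

\subsection{The sums}\label{sums}

Let $y=(x,u)\in\C^d\times\C^c$. Fix linear forms $\lambda_j(y)$ with
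integer coefficients, constants $c_j\in\C$, signs $\epsilon_j=\pm1$, a
symmetric integer matrix $S$, an integer vector $\eta$ and a complex
vector $w$. Put
\[
f(y)=\e\Big(\frac{y\cdot Sy}{2N}+\frac{\eta\cdot y}2+\frac{w\cdot y}N\Big)
\prod_jP\big(\lambda_j(y)+c_j\big)^{\epsilon_j},
\qquad z_j=\e(\lambda_j(y)+c_j).
\]
By (\ref{fe}), the ratio $g_i=f(y+Ne_i)/f(y)$ is a rational function
of $\rho=(\e(y_1),\dots,\e(y_{d+c}))$. It is the same function for all
odd $N$. Let
\[
\X=\{\rho\in(\C^*)^{d+c}\mid z_j\ne1 \mbox{ for all } j,\ \ g_1=\dots=g_d=1\}.
\]
We call $\rho\in\X$ a connection and $m_i=\e(u_i)$ its meridians. For
$\rho\in\X$ the function $k\mapsto f(x+k,u)$ on $\Z^d$ is finite,
nonzero and $N$-periodic. Therefore
\begin{equation}\label{Z}
Z_N(\rho,u)=\sum_{k\in(\Z/N\Z)^d}f(x+k,u)
\end{equation}
depends only on $\rho$ and on the logarithms $u$ of its meridians, and
it is holomorphic in them.

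\begin{lemma}\label{apriori}
Let $H(\rho)$ be the largest of the numbers $|\rho_i|^{\pm1}$ and
$|1-z_j|^{-1}$. Then $|Z_N(\rho,u)|\le e^{CN}H(\rho)^C$ whenever all
$|\re u_i|\le2N$.
\end{lemma}

Proof. Choose the terms of (\ref{Z}) with $0\le\re(x_i+k_i)<N$. The
exponential factor in $f$ is then at most $CH^C$. For
$N/4\le\re t\le3N/4$, formula (\ref{as}) gives
$|\log|P(t)||\le C(N+|\im t|)$. The arguments of $P$ in $f$ are
reached from this strip by $O(N)$ unit steps.

A product of at most $N$ consecutive factors $1-q^{t+k}$ has modulus
at most $B=2^N\max(1,|\e(t)|)$. The product of exactly $N$ of them is
$1-\e(t)$, so the modulus is also at least $|1-\e(t)|/B$. Hence each
factor $P^{\pm1}$ is at most $e^{CN}H^C$. \hfill$\square$

\subsection{Link diagrams}

The holonomy $R$-matrix for $sl_2$ was computed in \cite{MR}. Its
entries are products of a monomial and four quantum dilogarithms, whose
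arguments are differences of segment variables shifted by logarithms
of meridians. Up to normalization, the resulting link invariant
\cite{M} is therefore a sum (\ref{Z}), with one variable $x_i$ for each
segment of the diagram and one variable $u_i$ for each component. The
variety $\X$ parametrizes flat connections in octahedral coordinates.
We take this description from the cited papers. Our proofs use only
the definition (\ref{Z}).

\subsection{Ideal triangulations}\label{tri}

Let $\mathcal T$ be an ideal triangulation, with $n$ tetrahedra, of an
oriented hyperbolic 3-manifold with $c$ cusps. Put $z_j'=1/(1-z_j)$.
Write $n-c$ independent edge equations, followed by the $c$ meridian
equations, as
\[
A\log z+B\log z'=\pi i\nu+2\pi i\hat u,\qquad \hat u=(0,\dots,0,u_1,\dots,u_c).
\]
The matrix $(A\ B)$ has rank $n$, and $S=AB^T$ is symmetric \cite{NZ}.
After relabeling the edges of the tetrahedra cyclically, we may assume
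that $B$ is invertible \cite{DG1}. Put $\lambda(x)=B^Tx$ and
$w_i=S_{ii}/2$. For $K\in\Z$ and $a\in\Z^n$ define
\[
f^{K,a}(x,u)=\e\Big(\frac{x\cdot Sx}{2N}-\frac{\nu\cdot x}2
+\frac{(w+a-\hat u)\cdot x}N\Big)\prod_{j=1}^nP(\lambda_j(x)+K).
\]
This is a term of the type considered in section \ref{sums}. For every
$K$ and $a$, the equations $g_i=1$ are Thurston's gluing equations
\[
\prod_jz_j^{A_{ij}}(z_j')^{B_{ij}}=(-1)^{\nu_i}\e(\hat u_i).
\]
Since $B$ is invertible, each solution with all $z_j\ne0,1$ comes from
a point of $\X$. These are the connections we call nondegenerate.

Denote the corresponding sums by $Z_N^{K,a}$. Sums of this kind were
introduced in \cite{GK,DG2}. Changing $(K,a)$ shifts the integer
charges and leaves the connection unchanged.

\section{Dependence on the flat connection}

Until section \ref{several} we assume that $c=1$.

\subsection{A difference equation}

Let $\mathcal O$ be the ring of germs of holomorphic functions of $h$
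at $h=0$. We will evaluate them at $h=1/N$.

\begin{prop}\label{rec}
For each integer $D\ge1$ there are $p_0,\dots,p_r\in\mathcal O[M^{\pm1}]$
with $p_0p_r\ne0$ such that, for all large $N$ and all $(\rho,u)$,
\begin{equation}\label{receq}
\sum_{i=0}^rp_i(1/N,q^u)\,Z_N(\rho,u+iD)=0 .
\end{equation}
\end{prop}

This is creative telescoping \cite{WZ}. We include a proof, by
Bernstein's dimension count \cite{Be}, because we need one equation
that works for all $N$ and all $\rho$.

Proof. Regard $q^t=\e(th)$, for constant $t$, as an element of
$\mathcal O$. Let $\mathbb K$ be the field of fractions of
$\mathcal O[M]$, and put $X_i=q^{x_i}$, $M=q^u$. By (\ref{fe}), each
ratio $f(y+k)/f(y)$ with $k\in\Z^{d+1}$ is an element of
$\mathbb K(X)$. Let $\M\subset\mathbb K(X)f$ be the $\mathbb K$-span of
all $X^af(y+k)$. The ratios with $|k|\le l$ have a common denominator
of degree $O(l)$ in $X$, and their numerators also have degree $O(l)$.
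So the elements with $|a|,|k|\le l$ span a space of dimension at most
$C(l+1)^d$.

Let $T_i$ be the shift $x_i\mapsto x_i+1$, and let $\pi$ be the
projection of $\M$ onto $\M/\sum_i(T_i-1)\M$. Put $f_i=f(x,u+iD)$, and
suppose that $\pi(f_0),\dots,\pi(f_s)$ are linearly independent. For
$a\in\{0,\dots,l\}^d$ put $\pi_a(g)=\pi(X^{-a}g)$. Then
$\pi_a(T_ig)=q^{a_i}\pi_a(g)$.

Let $L_a$ be the interpolation polynomial, of degree at most $l$ in
each variable, that equals $1$ at $q^a$ and $0$ at the other points
$q^{a'}$. Then
\[
\pi_{a'}\big(L_a(T)X^af_i\big)=\delta_{aa'}\,\pi(f_i).
\]
The elements $L_a(T)X^af_i$ are therefore independent, and
\[
(s+1)(l+1)^d\le C(l+sD+1)^d .
\]
Letting $l\to\infty$ gives $s+1\le C$.

Thus there is a nontrivial relation $\sum p_if_i\in\sum(T_i-1)\M$.
Clear denominators, set $h=1/N$, and sum over $x+(\Z/N\Z)^d$. Every
function $X^af(y+k)$ is $N$-periodic on this lattice, so the right side
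sums to zero. Dropping zero coefficients at both ends and translating
$u$, we get $p_0p_r\ne0$. \hfill$\square$

\subsection{Independence of the connection}

Let $\mathcal C\subset\X$ be an irreducible curve on which the meridian
$m$ is not constant. For a hyperbolic knot we may take a curve covering
the geometric component. Let $m:\hat{\mathcal C}\to\C^*$ be the
normalization of $\C^*$ in the function field of $\mathcal C$. Choose a
connected component $\Y$ of
\[
\{(\rho,u)\in\hat{\mathcal C}\times\C\mid m(\rho)=\e(u)\}.
\]
It is a Riemann surface, and $u:\Y\to\C$ is a proper map with finitely
many sheets. For some $D\ge1$ the shift $u\mapsto u+D$ preserves $\Y$.
Let $\Y^\circ\subset\Y$ consist of the points over the smooth points of
$\mathcal C$. Its complement is discrete.

To allow for sequences that decay faster than any exponential, we write
$\log_A t=\max(\log t,-AN)$.

\begin{thm}\label{indep}
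There are numbers $R_N\ge0$ and a set $E\subset\Y^\circ$ of Hausdorff
dimension zero such that, for every $A>0$:
\begin{enumerate}
\item $\log_A|Z_N(y)|\le\log_AR_N+O(\log^2N)$ for every $y\in\Y^\circ$;
\item $\log_A|Z_N(y)|=\log_AR_N+O(\log^4N)$ for every $y\in\Y^\circ\setminus E$.
\end{enumerate}
In particular, the lower and the upper limit of $N^{-1}\log|Z_N(y)|$
are constant on $\Y^\circ\setminus E$, and they are no larger on $E$.
\end{thm}

The implied constants may depend on $y$ and $A$.

Proof. The functions that define $H$ in Lemma \ref{apriori} are
rational on $\hat{\mathcal C}$. They become regular after
multiplication by a nonzero polynomial in $m$. A regular function on
$\hat{\mathcal C}$ is integral over $\C[m^{\pm1}]$, so it is bounded by
$Ce^{C|\im u|}$. Hence there is a nonzero polynomial $\chi$,
independent of $N$, such that $G_N=\chi(m)Z_N$ extends holomorphically
to the part $|\re u|<2N$ of $\Y$, with
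\begin{equation}\label{crude}
\log|G_N|\le CN+C_0|\im u| .
\end{equation}
The function $G_N$ also satisfies (\ref{receq}). If $r=0$ it vanishes,
and there is nothing to prove. Otherwise put
\[
Q=\{|\re u|\le rD,\ |\im u|\le1\},\qquad R_N=\max_{u^{-1}(Q)}|G_N|,
\qquad \mu_N=\log_AR_N .
\]
Let $V_N(u)$ be the maximum of $\log_A|G_N|$ over the points of $\Y$
above $u$. This function is continuous and subharmonic.

\emph{Step 1: a bound on a line.} The Laurent polynomials $p_0(1/N,M)$
and $p_r(1/N,M)$ have a bounded number of roots, and each has a
coefficient of modulus at least $N^{-C}$. Choose $b_N\in[0,1]$ so that
the circle $|M|=e^{-2\pi b_N/N}$ stays at distance at least $1/(CN)$
from these roots. On the line $\im u=b_N$ we then have
$|p_0|,|p_r|\ge N^{-C}$, while all $p_i$ are bounded. Solving
(\ref{receq}) in both directions from $Q$ gives
\begin{equation}\label{line}
V_N(t+ib_N)\le\mu_N+C(1+|t|)\log N\qquad(-N\le t\le N).
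\end{equation}

\emph{Step 2: a bound on compact sets.} Consider the two half-strips
$|\re u|<N$, $\pm(\im u-b_N)>0$. In each of them the function
\[
V_N(u)-\mu_N-C_0|\im u-b_N|
\]
is subharmonic and bounded above. On the base it is bounded by
(\ref{line}). On the vertical sides it is at most $(C+A)N$, by
(\ref{crude}) and because $\mu_N\ge-AN$.

Let $u$ range over a fixed compact set. The harmonic measure of the
vertical sides at $u$ is $O(1/N)$. On the base, harmonic measure is
dominated by the Poisson kernel of the half-plane, which is $O(t^{-2})$
for large $|t|$. The maximum principle therefore gives
\begin{equation}\label{up}
V_N(u)\le\mu_N+C+C\log N\int_1^N\frac{dt}{t}\le\mu_N+C\log^2N .
\end{equation}
This proves part 1 where $\chi(m)\ne0$. At the remaining points of
$\Y^\circ$, apply the maximum principle to $Z_N$ on a small disc.

\emph{Step 3: all discs are comparable.} Let $\Delta\subset\Y$ be a
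closed coordinate disc, and put $s_N=\max_\Delta\log_A|G_N|$. Choose a
connected, relatively compact domain $W$ with smooth boundary that
contains $\Delta$ and $u^{-1}(Q)$. The harmonic measure of $\Delta$ in
$W$ is at least some $\theta>0$ on $u^{-1}(Q)$. By (\ref{up}) and the
two-constants theorem \cite{Ra},
\[
\mu_N\le\theta s_N+(1-\theta)(\mu_N+C\log^2N).
\]
Together with (\ref{up}) this gives
\begin{equation}\label{discs}
s_N=\mu_N+O(\log^2N).
\end{equation}

\emph{Step 4: removing the zeros.} It is enough to prove part 2 for
integer $A$. For those $N$ with $\log R_N<-AN$, it follows from part 1.
For the other $N$, apply (\ref{discs}) with $A+1$ in place of $A$. It
shows that the maximum of $\log|G_N|$ over any fixed disc is
$\log R_N+O(\log^2N)$.

Take a coordinate disc $|\zeta|\le5$ in $\Y$. By Jensen's formula,
$G_N$ has $O(\log^2N)$ zeros $\zeta_k$ in $|\zeta|\le3$. Divide by
$\prod(\zeta-\zeta_k)$ and apply Harnack's inequality to the logarithm
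of the modulus of the quotient. This gives
\[
\log|G_N(\zeta)|\ge\log R_N-C\log^2N+\sum_k\log|\zeta-\zeta_k|
\qquad(|\zeta|\le1).
\]
Outside the discs of radius $e^{-\log^2N}$ centered at the $\zeta_k$,
the right side is at least $\log R_N-C\log^4N$.

For every $\delta>0$ the series $\sum_N\log^2N\,e^{-\delta\log^2N}$
converges. So the points that lie in these discs for infinitely many
$N$ form a set of Hausdorff dimension zero. Let $E$ be the union of
these sets, over all integers $A$ and a countable family of discs
$|\zeta|\le1$ covering $\Y$, together with the zeros of $\chi(m)$. This
proves part 2. The last assertion follows on dividing by $N$ and
letting $A\to\infty$. \hfill$\square$

\subsection{Links with several components}\label{several}

Now let $c$ be arbitrary. Let $\X_0\subset\X$ be a smooth, irreducible,
locally closed subvariety on which $m_1,\dots,m_c$ are local
coordinates. For a hyperbolic link we may take an open part of a
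subvariety covering the geometric component.

\begin{cor}
On each connected component of
$\{(\rho,u)\mid\rho\in\X_0,\ m(\rho)=\e(u)\}$, the lower and the upper
limit of $N^{-1}\log|Z_N|$ are constant almost everywhere.
\end{cor}

Proof. Fix all the $u_i$ but one. Their values can be absorbed into the
constants $c_j$ and $w$, up to a factor bounded away from $0$ and
$\infty$. So Theorem \ref{indep} applies. In a polydisc with
coordinates $u$, each of the two limits is a Borel function that is
almost everywhere constant on every coordinate disc. By Fubini's
theorem it is almost everywhere constant on the polydisc. Connectedness
completes the proof. \hfill$\square$

\section{The hyperbolic volume}

We return to the triangulation of section \ref{tri}. A strict angle
structure assigns to each tetrahedron positive angles
$\alpha_j,\beta_j,\gamma_j$ with sum $\pi$, in such a way that
\[
A\alpha+B\beta=\pi\nu+2\pi\hat\kappa,\qquad
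\hat\kappa=(0,\dots,0,\kappa_1,\dots,\kappa_c),
\]
for some real numbers $\kappa_i$. Its volume $v$ is the sum of the
volumes of the ideal tetrahedra with these angles.

\begin{thm}\label{lower}
There are an integer $K$ and a finite set $\mathcal A\subset\Z^n$,
depending only on $A$ and $B$, with the following property. Fix a
strict angle structure and $u\in\C^c$. There is $C>0$ such that, for
all large $N$ and all $\rho\in\X$ with meridians $\e(u_i)$,
\[
\max_{a\in\mathcal A}\big|Z_N^{K,a}(\rho,u+\lfloor N\kappa\rfloor)\big|
\ \ge\ C^{-1}e^{Nv/2\pi}.
\]
\end{thm}

The proof pairs the state sums with integrals that are exponentially
small, and shows that the pairing equals $\pm N^n$. From now on the
second argument of $f^{K,a}$ and $Z_N^{K,a}$ is
$u+\lfloor N\kappa\rfloor$. We omit it, and write $f=f^{0,0}$.

\subsection{The dual integrals}

Define $x^0$ by $B^Tx^0=\alpha/2\pi$, and let
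\[
\mathcal D=\{x\in\C^n\mid\ |\re x_i-Nx_i^0|\le2\mbox{ for all }i\}.
\]
The following estimate is the usual one in Teichm\"uller TQFT
\cite{AK,BGP}.

\begin{lemma}\label{small}
For fixed $K$ and $b$ and for large $N$, the function $1/f^{K,b}$ is
holomorphic on $\mathcal D$, and
\[
|1/f^{K,b}(x)|\le C\exp\Big(-\frac{Nv}{2\pi}-\frac{|\im x|}N\Big).
\]
\end{lemma}

Proof. On $\mathcal D$ we have $\re\lambda_j(x)=N\alpha_j/2\pi+O(1)$.
So the factors $P$ have no zeros or poles there, and (\ref{as})
applies. Put $r=-2\pi B^T\im x/N$. The logarithm of the modulus of the
exponential factor in $f^{K,b}$ is
\[
-\im x\cdot(A\alpha-\pi\nu-2\pi\hat\kappa)+O(1+|r|)
=-\frac N{2\pi}\,\beta\cdot r+O(1+|r|).
\]
Hence
\[
\log|f^{K,b}(x)|=\frac N{2\pi}\sum_j\phi_j(r_j)+O(1+|r|),\qquad
\phi_j(t)=\im\Li(e^{t+i\alpha_j})-\beta_jt .
\]
The derivative $\phi_j'(t)=-\arg(1-e^{t+i\alpha_j})-\beta_j$ increases
from $-\beta_j$ to $\gamma_j$. Thus $\phi_j$ grows linearly at both
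ends. Its minimum occurs when $z=e^{t+i\alpha_j}$ is the shape with
angles $\alpha_j,\beta_j,\gamma_j$. The minimum value is
$\im\Li(z)+\arg(1-z)\log|z|$, which is the volume of that tetrahedron.

Write $N=(N-N_0)+N_0$. Use $\sum\phi_j\ge v$ on the first part. For a
large constant $N_0$, the linear growth of the second part absorbs the
error term and the term $|\im x|/N$. \hfill$\square$

Fix $\rho\in\X$, and let $x^*$ be a logarithm of its first $n$
coordinates, so that $\rho_i=\e(x_i^*)$. Choose
$\sigma_i\in[Nx_i^0,Nx_i^0+1]$ with $\sigma_i\notin\re x_i^*+\Z$. Let
$\Gamma_i$ be the line $\re x_i=\sigma_i$, oriented upward, and put
\[
I_N^{K,b}=\int_{\Gamma_1\times\dots\times\Gamma_n}\frac{dx}{f^{-K,-b}(x)} .
\]
By Lemma \ref{small},
\begin{equation}\label{Ibound}
|I_N^{K,b}|\le CN^ne^{-Nv/2\pi}.
\end{equation}

\subsection{A bilinear identity}

\begin{prop}\label{bil}
There are an integer $K\ge0$ and finitely many Laurent polynomials
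$C_{a,b}\in\Z[q^{\pm1}]$, depending only on $A$ and $B$, such that for
all large $N$
\[
\sum_{a,b}C_{a,b}(q)\,Z_N^{K,a}(\rho)\,I_N^{K,b}=\pm N^n .
\]
\end{prop}

This is a difference analog of the twisted period relations of Cho and
Matsumoto \cite{CM}. It is close in spirit to the quadratic relations
observed in \cite{GZ}. We do not assume that the solutions of the
gluing equations are isolated or reduced.

Proof. We first carry out an algebraic construction in which $q$ is an
indeterminate. Take two sets of variables $X_i=q^{x_i}$ and
$X_i'=q^{x_i'}$, and put $F=f(x')/f(x)$. Let $\M_0$ consist of the
rational functions
\[
g=\frac{p(X,X')}{\prod_{j=1}^n\prod_{l=1}^K
(1-q^{l+\lambda_j(x')})(1-q^{1-l+\lambda_j(x)})},
\]
where $K\ge0$ and $p$ is a Laurent polynomial over $\Z[q^{\pm1}]$. By
(\ref{fe}), the products $gF$ are exactly the
$\Z[q^{\pm1}]$-combinations of the functions
\begin{equation}\label{terms}
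f^{K,a}(x')\big/f^{-K,-b}(x).
\end{equation}
Define $T_i$ by $(T_ig)F=(gF)(x+e_i,x'+e_i)$. These operators commute
and preserve $\M_0$. They depend only on $A$ and $B$, because the
constants involving $u$, $w$ and $\nu$ cancel between $x$ and $x'$.

Let $\M_k$ be the image of $\M_0$ under the substitution $X_i'=X_i$
for all $i\le k$. No denominator becomes zero, and the $T_i$ act on
$\M_k$. The function $\Theta_k=X_k/(X_k-X_k')$ is unchanged by the
simultaneous shifts. So we have a sequence that commutes with all
$T_i$:
\begin{equation}\label{exact}
0\longrightarrow\M_{k-1}\longrightarrow\Theta_k\M_{k-1}
\stackrel{\rm res}{\longrightarrow}\M_k\longrightarrow0,
\qquad {\rm res}(\Theta_kg)=g|_{X_k'=X_k}.
\end{equation}
It is exact, since a Laurent polynomial that vanishes at $X_k'=X_k$ is
divisible by $X_k-X_k'$.

Form the Koszul complexes of these modules with respect to
$T_1-1,\dots,T_n-1$. A $k$-chain $\xi$ has components $\xi_I$ indexed
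by the $k$-element subsets $I\subset\{1,\dots,n\}$, and
\[
(\partial\xi)_I=\sum_{i\notin I}\pm(T_i-1)\,\xi_{I\cup\{i\}} .
\]
The element $1\in\M_n$ is fixed by all $T_i$, so it defines an
$n$-cycle $\xi^n$. Suppose we have a $k$-cycle $\xi^k$ with values in
$\M_k$. Lift it to a chain $\tilde\xi^k$ with values in
$\Theta_k\M_{k-1}$, and put $\xi^{k-1}=\partial\tilde\xi^k$. By
(\ref{exact}) this is a $(k-1)$-cycle with values in $\M_{k-1}$. After
$n$ steps we obtain $\xi^0\in\M_0$. Define $K$ and $C_{a,b}$ by
expanding $\xi^0F$ in the functions (\ref{terms}).

Now set $q=\e(1/N)$, with $N$ so large that Lemma \ref{small} applies
to the finitely many elements used above. Let $t_i$ be the unique point
of $x_i^*+\Z$ with $\sigma_i<\re t_i<\sigma_i+1$. For $g\in\M_k$ define
\[
J_k(g)=\sum_{x'_{k+1},\dots,x'_n}\ \int_{\Gamma_{k+1}\times\dots\times\Gamma_n}
gF\;dx_{k+1}\cdots dx_n .
\]
Here $x_i=x_i'=t_i$ for $i\le k$, while for $i>k$ the variable $x_i'$
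runs over $x_i^*+\Z$ modulo $N$. The summand is finite and $N$-periodic
in $x'$, because $\rho\in\X$. The integral converges by Lemma
\ref{small}. The same formula defines $J_{k-1}$ on $\Theta_k\M_{k-1}$,
since the poles $x_k\in x_k'+N\Z$ of $\Theta_k$ do not meet $\Gamma_k$.

Let $g\in\Theta_k\M_{k-1}$ and $i\ge k$. Replacing $g$ by $T_ig$
permutes the terms of the sum and moves $\Gamma_i$ to $\Gamma_i+1$. If
$i>k$, no pole is crossed. If $i=k$, exactly one term of the sum over
$x_k'$ has a pole between the two lines. It is the term $x_k'=t_k$, and
the pole is at $x_k=t_k$, where $\Theta_k$ has residue $N/2\pi i$. By
Cauchy's theorem,
\[
J_{k-1}\big((T_i-1)g\big)=
\begin{cases}0,& i>k,\\ N\,J_k({\rm res}\,g),& i=k.\end{cases}
\]
Apply this to the component of $\partial\tilde\xi^k$ with index set
$\{1,\dots,k-1\}$. We get
\[
J_{k-1}\big(\xi^{k-1}_{\{1,\dots,k-1\}}\big)
=\pm N\,J_k\big(\xi^k_{\{1,\dots,k\}}\big).
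\]
Since $J_n(1)=1$, it follows that $J_0(\xi^0)=\pm N^n$. Finally, $J_0$
sends the element corresponding to (\ref{terms}) to
$Z_N^{K,a}(\rho)I_N^{K,b}$. \hfill$\square$

\subsection{The lower bound}

Proof of Theorem \ref{lower}. Let $\mathcal A$ be the set of vectors
$a$ that occur in Proposition \ref{bil}. The coefficients $C_{a,b}(q)$
are bounded on the unit circle. Hence (\ref{Ibound}) gives
\[
N^n\le CN^ne^{-Nv/2\pi}\max_{a\in\mathcal A}|Z_N^{K,a}(\rho)| .
\]
The constants in Lemma \ref{small} do not depend on $\rho$, which
proves the theorem. \hfill$\square$

\begin{cor}\label{links}
Let $L\subset S^3$ be a hyperbolic link. Its complement has an ideal
triangulation with the following property. For every $u\in\C^c$ there
are integer vectors $k_N=o(N)$ such that, for every $\rho\in\X$ with
meridians $\e(u_i)$,
\[
\liminf_{N\to\infty}\frac{2\pi}N\log\max_{a\in\mathcal A}
\big|Z_N^{K,a}(\rho,u+k_N)\big|\ \ge\ \Vol(S^3\setminus L).
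\]
For any geometric triangulation of a cusped hyperbolic 3-manifold, the
same inequality holds with $k_N=0$.
\end{cor}

Proof. On a geometric triangulation, the angles of the complete
structure are strict and have $\kappa=0$ and $v=\Vol$. So the second
assertion is a case of Theorem \ref{lower}.

For a link complement, subdivide the Epstein--Penner decomposition and
insert flat tetrahedra where needed. Hodgson, Rubinstein and Segerman
\cite{HRS} show that this can be done so that the triangulation admits
a strict angle structure. The same triangulation carries the
nonnegative angles of the complete structure, for which $\kappa=0$ and
$v=\Vol$. Take the convex combination of the two with weight $t>0$ on
the strict one. It is strict, and as $t\to0$ it has $\kappa\to0$ and
$v\to\Vol$. The set $\mathcal A$ does not depend on $t$. Apply Theorem
\ref{lower} with $t=t_N$ tending to zero sufficiently slowly.
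\hfill$\square$

\section{Conclusion}

Theorem \ref{indep} reduces the asymptotic problem of \cite{KR} for a
curve of flat connections to any subset of positive Hausdorff
dimension. If the limit of $(2\pi/N)\log|Z_N|$ equals the volume on
such a subset of $\Y^\circ$, then it equals the volume outside a set of
dimension zero, and the upper bound holds everywhere on $\Y^\circ$. The
proof uses only the form of the sum (\ref{Z}). It therefore applies to
state sums for groups of higher rank whenever they are written with
quantum dilogarithms in this form.

Theorem \ref{lower} shows how the complete structure enters when the
connection is a different one. The contour of the dual integral is
determined by the angles of the complete structure, while its pairing
with the state sum is the same for all connections.

Three questions remain open here. The first is the matching upper
bound. The second is to remove the shifts $(K,a)$, since the individual
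shifted sums depend on the triangulation. The third is to decide
whether the set $E$ can contain a boundary-parabolic connection, which
is the case singled out in \cite{M}.

\end{document}
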